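\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Ham}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Existence and Shrinking Limit for the Stationary Nonlinear Schr\"odinger Equation on Unbounded Networks without Symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of the stationary nonlinear Schr\"odinger equation on Lipschitz domains with finitely many cylindrical ends. We prove an existence criterion stated in terms of a reflection matrix for the linear equation. It applies in every dimension, at any width, for all subcritical powers, and under Neumann or Dirichlet conditions. It requires neither symmetry nor the existence of a ground state. We then prove that, as a Neumann network shrinks to a nonresonant metric graph, its solutions converge strongly to Kirchhoff states. In particular, every sufficiently thin junction with equal arms carries a positive solution. For generic unequal arms, we determine exactly which widths guarantee a solution for every shape of the junction. For three arms, the condition is the triangle inequality.
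\end{abstract}

\section{Introduction}

Metric graphs serve as models for nonlinear waves in branched channels. To justify such a model for standing waves, one needs to know that the channel has stationary states and that they approach those of the graph as the width vanishes. Shakarov \cite{Sh} recently proved both facts for the planar cross, by minimizing the action in a cone of symmetric monotone functions. He pointed out that general unbounded networks call for a different way of preventing solitons from running away along the arms. This paper provides one.

By a \emph{network} we mean a connected open set $\Omega\subset\R^d$, $d\ge2$, with Lipschitz boundary, which is a disjoint union
\[
\Omega=\Omega_0\cup E_1\cup\dots\cup E_N,\qquad N\ge1.
\]
Here $\Omega_0$ is bounded, and the \emph{end} $E_j$ is congruent to $[0,\infty)\times Y_j$, where $Y_j\subset\R^{d-1}$ is a bounded Lipschitz domain. We use coordinates $(x,y)$ on each end. For $\omega>0$ and $2<p<2d/(d-2)$, we consider
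\begin{equation}\label{nls}
-\Delta u+\omega u=u^{p-1},\qquad u>0\ \text{ in }\Omega,\qquad u\in H,
\end{equation}
in the weak sense, with $H=H^1(\Omega)$ (Neumann) or $H=H^1_0(\Omega)$ (Dirichlet). The solutions are the nonzero critical points of the action
\[
S(u)=\frac12\|u\|^2-\frac1p\int_\Omega u_+^p,\qquad \|u\|^2=\int_\Omega|\nabla u|^2+\omega u^2 .
\]
Minimization on the Nehari manifold often fails, because a soliton can lower its action by escaping along an end. Solutions then have to be found above the level at which compactness is lost.

\subsection{Presentation of the results}

Let $\nu_j$ be the first Neumann or Dirichlet eigenvalue of $Y_j$, and let $e_j>0$ be its $L^2$-normalized eigenfunction. Put $\kappa_j=\sqrt{\omega+\nu_j}$ and $\bar u_j(x)=\int_{Y_j}u(x,y)e_j(y)\,dy$. A solution $v$ of the linear equation $-\Delta v+\omega v=0$, with the given boundary condition, satisfies
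\begin{equation}\label{AB}
\bar v_j(x)=(2\kappa_j)^{-1/2}\bigl(A_je^{\kappa_jx}+B_je^{-\kappa_jx}\bigr).
\end{equation}
For positive solutions one has $B=\Gamma A$, where the \emph{reflection matrix} $\Gamma$ is symmetric and has positive off-diagonal entries (Lemma~\ref{lem:Gamma}). It does not depend on $p$.

\begin{definition}
For $\alpha\subset\{1,\dots,N\}$, let $\lambda(\alpha)$ be the largest eigenvalue of $(\Gamma_{ij})_{i,j\in\alpha}$, with $\lambda(\emptyset)=-\infty$. The set $\alpha$ is \emph{repelling}, \emph{resonant} or \emph{attracting} if $\lambda(\alpha)$ is negative, zero or positive, respectively. The network is \emph{nonresonant} if no set is resonant. The end $i$ is \emph{pivotal} if there is a repelling set $\beta$ such that $\beta\cup\{i\}$ is attracting.
\end{definition}

Let $s_j>0$ be the ground state action on the full cylinder $\R\times Y_j$, and write $s(\alpha)=\sum_{j\in\alpha}s_j$. Our main result shows that a nonresonant network carries a solution as soon as an end of lowest level is pivotal.

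\begin{theorem}[Existence]\label{thm:main}
Number the ends so that $s_1=\min_js_j$. Suppose that $\beta$ is repelling, that $\beta\cup\{1\}$ is attracting, and that no set $\gamma$ with $s(\gamma)<s(\beta)+s_1$ is resonant. Then \eqref{nls} has a solution with $S(u)<s(\beta)+s_1$.
\end{theorem}

For ends of equal level, the hypothesis becomes simpler and can often be read off from the geometry.

\begin{theorem}[Equal ends]\label{thm:equal}
Suppose that $s_1=\dots=s_N=s$ and that $\Gamma$ has a positive eigenvalue. Then \eqref{nls} has a solution with $S(u)<Ns$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Omega$ is nonresonant;
\item[(b)] on each cylinder $\R\times Y_j$, every solution of action less than $Ns$ has action $s$.
\end{itemize}
In the Neumann case, $\Gamma$ has a positive eigenvalue whenever $\sqrt\omega\,|\Omega_0|\le\sum_j|Y_j|$. It also has one whenever $\Omega$ is a tubular neighborhood, of any radius, of $N$ rays issuing from a point.
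\end{theorem}

In the second part of the paper we consider Neumann networks $\Omega(L)$ that shrink, as $L\to0$, to a connected metric graph $\G$ with finitely many edges. The tube around the edge $e$ has cross-section $LY_e$, and the junctions have arbitrary shapes. The edge carries the weight $w_e=|Y_e|$, and $\mathcal C_L$ extends functions from $\G$ to $\Omega(L)$ constantly in the transverse directions. The graph has a reflection matrix of its own. See Section~\ref{sec:graph} for the definitions.

\begin{theorem}[Shrinking limit]\label{thm:shrink}
Suppose that $\G$ is nonresonant.
\begin{itemize}
\item[(i)] If a half-line of least weight is pivotal for $\G$, then for all small $L$ there is a solution on $\Omega(L)$ with action $O(L^{d-1})$.
\item[(ii)] Let $u_L$ be any solutions on $\Omega(L)$ with action $O(L^{d-1})$, along a sequence $L\to0$. Then there is a positive Kirchhoff solution $\Phi\in H^1(\G)$ such that, along a subsequence,
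\[
L^{1-d}\|u_L-\mathcal C_L\Phi\|_{H^1(\Omega(L))}^2\to0 .
\]
The bound on the action is not needed if $d=2$, or if $p<2(d-1)/(d-2)$.
\end{itemize}
\end{theorem}

For a single junction, $\Omega(L)=L\Omega$ and the limit is a star graph. A star graph always carries the \emph{half-soliton} state, which equals on every edge the even soliton $\phi_\omega$ of the line. The thin domain need not have a counterpart of this state, and the pivotal condition turns out to be sharp.

\begin{theorem}[Thin junctions]\label{thm:star}
Fix cross-sections $Y_j$ of measures $w_1\le\dots\le w_N$, and consider the Neumann networks $\Omega$ with these ends.
\begin{itemize}
\item[(i)] If $w_1=\dots=w_N$, then for every $\Omega$ and all small $L$ there is a solution on $L\Omega$ with action $O(L^{d-1})$.
\end{itemize}
Suppose next that no sum $\pm w_1\pm\dots\pm w_N$ vanishes, and let $w_*=\min|\pm w_2\pm\dots\pm w_N|$.
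\begin{itemize}
\item[(ii)] If $w_*<w_1$, then for every $\Omega$ and all small $L$ there is a solution on $L\Omega$, and these solutions converge to the half-soliton state as in Theorem~\ref{thm:shrink}.
\item[(iii)] If $w_*>w_1$, there is an $\Omega$ for which no sequence $L\to0$ admits solutions on $L\Omega$ with action $O(L^{d-1})$. If $d=2$, then \eqref{nls} has no solution at all on $L\Omega$ for small $L$.
\end{itemize}
\end{theorem}

For $N=3$, the condition $w_*<w_1$ reads $w_3<w_1+w_2$.

\subsection{Discussion of the results and comparison with the literature}

The closest work is \cite{Sh}, which treats four equal arms at right angles. Kosugi \cite{Ko} studied semilinear equations on bounded thin networks, where no runaway occurs. On noncompact graphs, the obstructions to ground states are described in \cite{AST,DC}, and bound states localized on bounded edges are constructed in \cite{AST2}.

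For the Dirichlet problem, Esteban and Lions \cite{EL} proved nonexistence in domains that are monotone in one direction. Solutions in particular domains with cylindrical ends were obtained by Kurata, Shibata and Tada \cite{KST}, and solutions above the ground state level by Hsu and Wang \cite{HW}, in a cylinder with a small hole. The case $\beta=\emptyset$ of Theorem~\ref{thm:main} is the classical mechanism of a strict inequality with the level at infinity. In the other cases the min-max level may lie above several runaway levels, and no smallness is assumed.

Several ideas come from the theory of critical points at infinity. Testing with simplices of solitons, and the induction on their number in Section~\ref{sec:equal}, follow Bahri and Coron \cite{BCo}; see also Bahri and Lions \cite{BL}. The sign of an extreme eigenvalue of an interaction matrix plays a similar role in the scalar curvature problem in dimension four \cite{BCCH,Li}. Truncation of the domain combined with a Pohozaev identity is used in \cite{CDS}. Our main new tool is Lemma~\ref{lem:barrier}, which confines the runaway configurations to a set that is invariant under a descent flow. It involves exact solutions only. For this reason Theorem~\ref{thm:main} needs no uniqueness, nondegeneracy or classification of the solutions on the cylinders.

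Nonresonance is a mild restriction. If no sum $\pm w_1\pm\dots\pm w_N$ vanishes, a Neumann network $L\Omega$ is resonant only for a discrete set of $L$ (Remark~\ref{rem:discrete}). Thus an odd number of equal half-strips meeting at arbitrary angles carries a solution at every width outside a discrete set. Two questions are left open. We do not treat resonant wide networks, and for an even number of equal arms we prove existence at small width but not convergence. Our convergence is in $H^1$. The $H^2$ convergence in \cite{Sh} relies on symmetry to remove the corner singularities.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} contains the linear theory and the graph setting. Theorems~\ref{thm:main} and~\ref{thm:equal} are proved in Section~\ref{sec:exist}, together with a multiplicity result. Section~\ref{sec:prop} gives estimates that are uniform in the width. Theorems~\ref{thm:shrink} and~\ref{thm:star} are proved in Section~\ref{sec:limit}.

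\section{Preliminaries}\label{sec:prelim}

We write $\Omega_R=\Omega_0\cup\{x<R\}$ and $H_R=\{u\in H:u=0\text{ outside }\Omega_R\}$. A solution \emph{in $H_R$} belongs to $H_R$ and satisfies the weak equation for test functions in $H_R$. We fix smooth cutoffs $\chi_j=\chi_j(x)\in[0,1]$, supported in $E_j\cap\{x>0\}$ and equal to $1$ for $x\ge1$. We also set $f_j=(2\kappa_j)^{-1/2}e^{\kappa_jx}e_j(y)$. All equations include the boundary condition on $\partial\Omega$.

\subsection{Local estimates and the Hamiltonian}

\begin{lemma}[Local estimates]\label{lem:local}
Let $(O,O')$ be $(\Omega_X,\Omega_{X+1})$, or a pair of strictly nested concentric slabs in a cylinder. Let $u\ge0$ solve $-\Delta u+\omega u=Vu$ in $O'$.
\begin{itemize}
\item[(i)] If $V_+$ is bounded in $L^q(O')$ with $q>d/2$, then $\sup_Ou\le C\|u\|_{L^t(O')}$ for each $t>0$. This also holds for solutions in $H_R$, uniformly in $R$.
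\item[(ii)] If $V$ is bounded, then $\sup_Ou\le C\bar u_j(x_0)$ for each cross-section $\{x=x_0\}$ in $O$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Moser's iteration \cite[Chapter~8]{GT}, whose test functions are admissible for each of our boundary conditions. For (ii), fix $z_0\in O$. Interior Harnack chains in a Lipschitz domain give $u(z)\le C\operatorname{dist}(z,\partial\Omega)^{-m}u(z_0)$ for some $m$, on a set slightly larger than $O$. The right side is in $L^t$ for $t<1/m$, so (i) gives $\sup_Ou\le Cu(z_0)$. The interior Harnack inequality also gives $u(z_0)\le C\bar u_j(x_0)$.
\end{proof}

Since $p$ is subcritical, (i) applies when $V\le Cu^{p-2}$ and $\|u\|\le C$. Consider next positive solutions $u_n$, with locally uniformly bounded potentials, on sets exhausting $\Omega$ or a cylinder. By (ii) and the Caccioppoli inequality, a subsequence of $u_n/\bar u_{n,j}(x_0)$ converges in $H^1_{\rm loc}$ to a positive function. We call it a \emph{normalized limit}.

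We shall use two more elementary facts. First, $\bar u_j''=\kappa_j^2\bar u_j-\int Vue_j$, so $\bar u_j$ is convex where $V\le\omega/2$. Second, if $u$ is a solution in $H$ or $H_R$ and $V\le\omega/2$ on $E_j\cap\{x>X\}$, then testing with a cutoff times $u$ gives, on $E_j$,
\begin{equation}\label{tail}
\int_{x>X+1}|\nabla u|^2+u^2\le C\int_{X<x<X+1}u^2 .
\end{equation}

\begin{lemma}[Hamiltonian]\label{lem:Ham}
Let $u\ge0$ be a locally bounded solution of $-\Delta u+\omega u=b(x)u^{p-1}$ on a part of $E_j$, where $b$ is a step function. Set
\[
\Ham_j(x)=\int_{Y_j}\Bigl(u_x^2-|\nabla_yu|^2-\omega u^2+\frac2p\,bu^p\Bigr)dy .
\]
Then $\Ham_j'=\frac2p\,b'\int_{Y_j}u^p\,dy$. In particular:
\begin{itemize}
\item[(i)] if $b=1$ and $u$ is a solution in $H_R$, then $\Ham_j$ is a nonnegative constant on $(0,R)$;
\item[(ii)] if $b$ is nondecreasing and $u$ is a solution in $H$, then $\Ham_j\le0$, with equality if $b$ is constant.
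\end{itemize}
\end{lemma}

\begin{proof}
Difference quotients in $x$ show that $\zeta(x)u_x\in H$ for $\zeta\in C_c^\infty$. Testing with this function gives the identity. In (i), odd reflection across $x=R$ extends the identity past $R$, where $\Ham_j=\int u_x^2$. In (ii), $\Ham_j$ is nondecreasing and integrable on $(0,\infty)$.
\end{proof}

\subsection{The reflection matrix}

By the Lax--Milgram theorem, the linear equation has a unique solution $g_i$ with $g_i-\chi_if_i\in H$. We define $\Gamma_{ji}$ as its coefficient $B_j$ in \eqref{AB}. For $v=\sum_jA_j\chi_jf_j+\varphi$, where $\varphi\in H$ has bounded support, we set
\begin{equation}\label{q}
q(v)=\int_{\Omega_X}\bigl(|\nabla v|^2+\omega v^2\bigr)-\frac12\sum_jA_j^2e^{2\kappa_jX}.
\end{equation}
The $j$-th subtracted term is the energy of $A_jf_j$ on $(-\infty,X)\times Y_j$. Hence $q(v)$ does not depend on $X$ for large $X$.

\begin{lemma}[Properties of $\Gamma$]\label{lem:Gamma}
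\leavevmode
\begin{itemize}
\item[(i)] $\Gamma$ is symmetric, $g_i>0$, and $\Gamma_{ij}>0$ for $i\ne j$.
\item[(ii)] A positive solution of the linear equation on an end has $A_j\ge0$ and $\Ham_j=-2\kappa_jA_jB_j$. If it is a positive solution on all of $\Omega$, then $A\ne0$ and $B=\Gamma A$.
\item[(iii)] For fixed $A$, $\inf_\varphi q(v)=-\langle\Gamma A,A\rangle$, and only a solution can attain the infimum.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Symmetry follows from Green's formula for $g_i,g_j$ on $\Omega_X$, as $X\to\infty$. The negative part of $g_i$ lies in $L^2$. Testing with it, multiplied by cutoffs tending to $1$, shows that it vanishes. Thus $g_i>0$, and \eqref{AB} gives $\Gamma_{ji}>0$ for $j\ne i$.

(ii) Positivity gives $A_j\ge0$. By Lemma~\ref{lem:local}(ii), $v\le C\bar v_j=O(e^{\kappa_jx})$. Each higher transverse Fourier coefficient of $v$ is a combination of $e^{\pm\kappa x}$ with $\kappa>\kappa_j$, so it is purely decaying. Such modes do not contribute to $\Ham_j$, whence $\Ham_j=(\bar v_j')^2-\kappa_j^2\bar v_j^2=-2\kappa_jA_jB_j$. If $v$ is a solution on $\Omega$, then $v-\sum A_ig_i$ is a solution in $H$, and so it is zero.

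(iii) Since $(-\Delta+\omega)(\chi_jf_j)$ has bounded support, $q$ is the sum of $\|\varphi\|^2$ and a continuous affine function of $\varphi\in H$. Its unique minimizer on $H$ is $\varphi_0=g-\sum A_j\chi_jf_j$, where $g=\sum A_ig_i$. To compute the minimum, cut off $\varphi_0$ in $\{X<x<X+1\}$ and let $X\to\infty$. By Green's formula, the energy of $g$ on $\Omega_X$ is $\frac12\sum A_j^2e^{2\kappa_jX}+o(1)$. The cross terms beyond $X$ equal $-2\sum_jA_j\int_{x=X}\varphi_0\,\partial_xf_j=-\sum_jA_jB_j$.
\end{proof}

Subsets of repelling sets are repelling. By the Perron--Frobenius theorem, $\lambda(\alpha)$ is a simple eigenvalue with a positive eigenvector. Pairing with this eigenvector shows that, if $A\ge0$ has support $\alpha\neq\emptyset$, then
\begin{equation}\label{PF}
\Gamma A\le0\text{ on }\alpha\ \Longrightarrow\ \lambda(\alpha)\le0,\qquad\quad
\Gamma A=0\text{ on }\alpha\ \Longrightarrow\ \lambda(\alpha)=0 .
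\end{equation}

\subsection{The one-dimensional graph problem}\label{sec:graph}

Let $\G$ be a connected metric graph with finitely many edges, of lengths $\ell_e\in(0,\infty]$, of which $N\ge1$ are half-lines. For each edge fix a cross-section $Y_e$. For each vertex fix a bounded Lipschitz domain $J_{\mathrm v}$ with disjoint flat \emph{ports} congruent to the cross-sections of the incident edges. We assume that $\Omega(L)$ is a network obtained by gluing, along the ports, copies of the junctions $LJ_{\mathrm v}$ and of the tubes $(0,\ell_e(L))\times LY_e$, where $\ell_e(L)\to\ell_e$.

For a continuous function $\Phi$ on $\G$, the extension $\mathcal C_L\Phi$ equals $\Phi(\mathrm v)$ on $LJ_{\mathrm v}$ and $\Phi_e(x)$ on the tubes, after a linear change of length on the bounded edges. A \emph{Kirchhoff solution} of $-\Phi''+\omega\Phi=\Phi^{p-1}$ is continuous and satisfies $\sum_{e}w_e\Phi_e'(\mathrm v)=0$ at each vertex, with outgoing derivatives.

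The matrix $\Gamma_\G$ is defined by $B=\Gamma_\G A$ for Kirchhoff solutions of the linear equation, written as $(2\kappa w_j)^{-1/2}(A_je^{\kappa x}+B_je^{-\kappa x})$ on the half-lines, with $\kappa=\sqrt\omega$. Lemma~\ref{lem:Gamma} holds for it with the same proof. For a star graph, with $W=\sum_jw_j$, a direct computation gives
\begin{equation}\label{starGamma}
(\Gamma_\G)_{ij}=\frac{2\sqrt{w_iw_j}}{W}-\delta_{ij},\qquad \lambda(\alpha)=\frac2W\sum_{j\in\alpha}w_j-1\quad(\alpha\ne\emptyset).
\end{equation}

\section{Existence of stationary solutions}\label{sec:exist}

We work on the $C^2$ manifold $M=\{u\in H:\int u_+^p=1\}$, with the functional
\[
\mathcal E(u)=\max_{t>0}S(tu)=\frac{p-2}{2p}\,\|u\|^{2p/(p-2)} .
\]
A critical point of $\mathcal E$ on $M$, or on $M_R=M\cap H_R$, is a multiple of a positive solution in $H$, or in $H_R$, with action $\mathcal E(u)$. The level $s_j$ is the infimum of the corresponding functional on $\R\times Y_j$. By concentration-compactness \cite{Lions}, it is the action of a positive solution $U_j$ on that cylinder.

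\subsection{Simplices of solitons}

Let $\Delta_\alpha$ be the simplex of probability vectors supported in $\alpha$. Given positions $\xi=(\xi_j)$, define $\sigma_\xi:\Delta_\alpha\to M$ by
\[
\sigma_\xi(t)=\sum_jt_j^{1/p}\frac{\psi_j}{\|\psi_j\|_{L^p}},\qquad \psi_j=\chi_jU_j(x-\xi_j,y).
\]

\begin{lemma}[Attraction lowers the level]\label{lem:simplex}
If $\alpha$ is attracting, there are $\xi$ with arbitrarily large components and continuous maps $h:\Delta_\alpha\to M$ such that $h=\sigma_\xi$ on $\partial\Delta_\alpha$ and $\max\mathcal E\circ h<s(\alpha)$.
\end{lemma}

\begin{proof}
Let $A$ be the positive eigenvector for $\lambda(\alpha)$, extended by zero. By Lemma~\ref{lem:Gamma}(iii), there is $\varphi$ with bounded support such that $q(\sum A_j\chi_jf_j+\varphi)<0$. For small $\eps>0$ and $j\in\alpha$, choose $\xi_j\to\infty$ with $\bar U_j(-\xi_j)=\eps A_j(2\kappa_j)^{-1/2}$.

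Since $U_j\to0$ as $x\to-\infty$, the function $\bar U_j$ is convex and increasing near $-\infty$. Any limit of $\eps^{-1}U_j(x-\xi_j,y)$ is therefore a positive solution of the linear equation on the cylinder, with nondecreasing mean. It has no higher modes, by the proof of Lemma~\ref{lem:Gamma}(ii) applied in both directions. Hence it equals $A_jf_j$. By \eqref{tail}, the convergence holds in $H^1((-\infty,X)\times Y_j)$ for every $X$.

For $\tau\in[0,\infty)^\alpha$, put
\[
u_\tau=\sum_{j\in\alpha}\tau_j\psi_j+\eps(\min_j\tau_j)\varphi,\qquad v_\tau=\sum_{j\in\alpha}\tau_jA_j\chi_jf_j+(\min_j\tau_j)\varphi .
\]
Let $S_j$ denote the action on $\R\times Y_j$. Splitting the integrals at a fixed large $X$ gives, locally uniformly in $\tau$,
\[
S(u_\tau)=\sum_{j\in\alpha}S_j(\tau_jU_j)+\frac{\eps^2}2q(v_\tau)+o(\eps^2).
\]
The sum attains its maximum $s(\alpha)$ only at $\tau=(1,\dots,1)$, and $q(v_\tau)<0$ near that point. Moreover, $S(u_\tau)<0$ on a fixed large sphere in $\tau$. It is then negative outside that sphere, since $u_\tau$ is homogeneous in $\tau$. Thus $\sup_\tau S(u_\tau)<s(\alpha)$ for small $\eps$. We take for $h(t)$ the normalization of $u_\tau$ with $\tau_j=t_j^{1/p}/\|\psi_j\|_{L^p}$.
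\end{proof}

\subsection{Compactness and runaway sequences}

\begin{lemma}[Runaway alternative]\label{lem:runaway}
Let $u_n$ be positive solutions in $H_{R_n}$, with $R_n\to\infty$ and $S(u_n)\le c$. Along a subsequence, one of the following holds:
\begin{itemize}
\item[(a)] $u_n$ converges in $H$ to a solution of \eqref{nls};
\item[(b)] there is $\gamma\ne\emptyset$ with $\lambda(\gamma)\le0$ and $s(\gamma)\le c$ such that $u_n\to0$ in $H^1$ on bounded sets and on every end $E_j$ with $j\notin\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The sequence is bounded in $H$ and in $L^\infty$, and bounded away from zero in $H$. We may assume that $t_n=\bar u_{n,1}(1)\to t\ge0$, and that $u_n/t_n$ has a normalized limit $v$. It solves $-\Delta v+\omega v=t^{p-2}v^{p-1}$.

After passing to a subsequence, each end is of one of two kinds. Either $u_n^{p-2}\le\omega/2$ beyond a fixed $X$, or $\sup_yu_n(x_n,y)^{p-2}>\omega/2$ for some $x_n\to\infty$. Let $\gamma$ be the set of ends of the second kind. On the other ends, \eqref{tail} gives strong convergence. So (a) holds if $\gamma=\emptyset$, and we assume $\gamma\ne\emptyset$.

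\emph{Step 1: if $j\in\gamma$, then $\bar v_j(x)$ does not tend to zero as $x\to\infty$.} By Lemma~\ref{lem:local}(i), the translates $u_n(x_n+\cdot)$ have a nonzero weak limit. This limit is positive for $x<\lim(R_n-x_n)$, by the maximum principle. After replacing $x_n$ by $x_n-1$, the functions $\bar u_{n,j}(x_n+\cdot)$ therefore converge locally uniformly on $(-\infty,0]$ to a positive function.

Suppose that $\bar v_j\to0$, and let $z_n$ minimize $\bar u_{n,j}$ on $[1,x_n]$. Then $\bar u_{n,j}(z_n)/t_n\to0$. It follows that $z_n\to\infty$ and $x_n-z_n\to\infty$. A normalized limit of $u_n(z_n+\cdot)$ is then a positive solution of the linear equation on the cylinder, whose mean has a minimum at $0$. Both of its coefficients in \eqref{AB} are positive, so its Hamiltonian is negative. But this Hamiltonian is the limit of $\Ham_j(u_n)/\bar u_{n,j}(z_n)^2$, which is nonnegative by Lemma~\ref{lem:Ham}(i).

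\emph{Step 2: conclusion.} If $t>0$, then $v\in H$, contrary to Step 1. Thus $t=0$, $u_n\to0$ locally, and $v$ solves the linear equation. By Step 1, the support of its vector $A$ contains $\gamma$. Dividing $\Ham_j(u_n)\ge0$ by $t_n^2$ gives $A_jB_j\le0$ for all $j$. By \eqref{PF}, $\lambda(\gamma)\le\lambda(\operatorname{supp}A)\le0$.

Finally, for $j\in\gamma$ the equation gives $\|\chi_ju_n\|^2=\int(\chi_ju_n)^p+o(1)$, and these quantities stay away from zero. Hence $\frac{p-2}{2p}\int(\chi_ju_n)^p\ge s_j-o(1)$. Summing over $\gamma$ yields $s(\gamma)\le c$.
\end{proof}

\subsection{An invariant neighborhood of the runaway configurations}

For $r\ge0$ and $u\in M$, define
\[
m_j(u)=\int_{E_j\cap\{x>r\}}u_+^p,\qquad D_\gamma=\Omega\setminus\bigcup_{j\in\gamma}\bigl(E_j\cap\{x>r\}\bigr),\qquad \rho_\gamma(u)=\int_{D_\gamma}u_+^p .
\]
Thus $\rho_\gamma(u)$ is small when $u$ lies far out on the ends in $\gamma$. The next lemma excludes the Lagrange multiplier equation that would prevent us from decreasing $\mathcal E$ and the $\rho_\gamma$ at the same time.

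\begin{lemma}[Barrier]\label{lem:barrier}
Given $C_0$, there are $\delta\in(0,\frac1{4N+4})$, $r>0$ and $R_0$ with the following property. For $R\ge R_0$, no $u\in M_R$ with $\|u\|\le C_0$ is a solution in $H_R$ of
\begin{equation}\label{barrier}
-\Delta u+\omega u=b\,u_+^{p-1},\qquad b=b_\infty-\sum_{\gamma\in\mathcal F}\mu_\gamma\mathbf 1_{D_\gamma},
\end{equation}
where $b_\infty\in\R$, $\mathcal F$ is a nonempty family of repelling sets, and $\mu_\gamma\ge0$ and $\delta/2\le\rho_\gamma(u)\le\delta$ for all $\gamma\in\mathcal F$.
\end{lemma}

\begin{proof}
Let $u$ be such a solution, with $r>3$. Testing with $u_-$ gives $u\ge0$. Let $\gamma_0$ be the intersection of the sets in $\mathcal F$. It is repelling, $b=b_\infty$ outside $D_{\gamma_0}$, and $\rho_{\gamma_0}(u)\le(N+1)\delta\le1/4$.

\emph{Step 1: bounds on $b$ and choice of $\delta$.} By the Sobolev and H\"older inequalities, there is $\eta>0$, independent of $\delta,r,R$, such that $\int_{r<x<r+\eta}u^p\le1/4$. Let $\zeta$ be a cutoff vanishing on $D_{\gamma_0}$ and equal to $1$ for $x>r+\eta$ on the ends in $\gamma_0$. Then $\int\zeta^2u^p\ge1/2$. Testing with $\zeta^2u$ gives $b_\infty\le C_1$, with $C_1$ independent of $\delta,r,R$. Testing with $u$ gives $\sum\mu_\gamma\rho_\gamma(u)\le b_\infty$. Therefore
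\[
0\le b_\infty\le C_1,\qquad \sum\mu_\gamma\le2C_1/\delta .
\]
Since $b\le C_1$, Lemma~\ref{lem:local}(i) gives $u\le C\delta^{1/p}$ on $\Omega_{r-1}$ and on the ends outside $\gamma_0$. We now fix $\delta$ so small that
\begin{equation}\label{small}
C_1u^{p-2}\le\omega/2\qquad\text{on }\Omega_{r-1}\cup\bigcup_{j\notin\gamma_0}E_j .
\end{equation}

\emph{Step 2: the limit $R\to\infty$.} Fix $r$, and suppose that such solutions exist for a sequence $R\to\infty$. Along a subsequence, $\mathcal F$ is fixed, the coefficients converge, and the solutions converge weakly to a solution $u^r\in H$ of \eqref{barrier} on $\Omega$. By \eqref{small} and \eqref{tail}, no mass is lost in $D_{\gamma_0}$. Thus $\int_{D_{\gamma_0}}(u^r)^p\ge\delta/2$, and $u^r>0$. The coefficient $b$ is nondecreasing along every end, so Lemma~\ref{lem:Ham}(ii) gives $\Ham_j(u^r)\le0$ for all $j$. For $j\notin\gamma_0$, the mean $\bar u^r_j$ is convex and square integrable, hence nonincreasing.

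\emph{Step 3: the limit $r\to\infty$.} If the lemma fails, Step 2 applies along a sequence $r\to\infty$, and we may take $\gamma_0$ fixed. By \eqref{small}, a weak limit $u\in H$ of $u^r$ satisfies $-\Delta u+\frac\omega2u\le0$, so it is zero. As $b$ is bounded, a normalized limit $v$ of $u^r$ is a positive solution of the linear equation. By Step 2, its coefficients satisfy $A_jB_j\ge0$ for all $j$, and $A_j=0$ for $j\notin\gamma_0$. Thus $\langle\Gamma A,A\rangle\ge0$ for a nonzero vector supported in $\gamma_0$. This is impossible, since $\gamma_0$ is repelling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ be a minimal attracting subset of $\beta\cup\{1\}$. It contains $1$, and its proper subsets are repelling, since they are not resonant. Consider the simplicial complex
\[
K=\{\gamma\text{ repelling}:s(\gamma)<s(\alpha)\},\qquad |K|=\bigcup_{\gamma\in K}\Delta_\gamma .
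\]
It contains $\partial\Delta_\alpha$. Since $s_1$ is the lowest level, $\alpha\setminus\{1\}$ is a maximal element of $K$. A cycle containing a maximal face is not a boundary. Hence, in reduced homology with $\mathbb Z_2$ coefficients,
\begin{equation}\label{cycle}
[\partial\Delta_\alpha]\ne0\quad\text{in }\widetilde H_{|\alpha|-2}(|K|).
\end{equation}
For $\alpha=\{1\}$, this means that $|K|$ is empty. Suppose that \eqref{nls} has no solution with action less than $s(\alpha)$.

\emph{Step 1: choice of parameters.} Let $C_0$ bound $\|u\|$ on $\{\mathcal E\le s(\alpha)\}$, and take $\delta$ and $r$ from Lemma~\ref{lem:barrier}. Define
\[
\Psi(u)=\sum_{\gamma\in K}\bigl(1-\rho_\gamma(u)/\delta\bigr)_+^2 .
\]
Take $h$ from Lemma~\ref{lem:simplex}, with $\xi$ so large that $\Psi>1/4$ on $h(\partial\Delta_\alpha)$. Fix $c$ with $\max\mathcal E\circ h<c<s(\alpha)$. For large $R$, cutting off and renormalizing $h$ preserves these inequalities. So we may assume that $h$ takes values in
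\[
\mathcal X=\{u\in M_R:\mathcal E(u)\le c\}.
\]
In alternative (b) of Lemma~\ref{lem:runaway}, the set $\gamma$ is not resonant, so it belongs to $K$. Moreover, $\rho_\gamma\to0$ along the normalized sequence. Alternative (a) is excluded by assumption. Hence we can fix $R\ge R_0$ such that $\mathcal E|_{M_R}$ has no critical point in $\mathcal X\cap\{\Psi\le1/4\}$.

\emph{Step 2: gradient bounds.} Gradients are now taken on $M_R$. Let $\mathcal T=\mathcal X\cap\{1/16\le\Psi\le1/4\}$. For $u\in\mathcal T$, the family $\mathcal F=\{\gamma\in K:\rho_\gamma(u)<\delta\}$ is nonempty, and $\rho_\gamma(u)\ge\delta/2$ for its members. An identity $\nabla\mathcal E(u)=\mu\nabla\Psi(u)$ with $\mu\ge0$ is an equation of the form \eqref{barrier}, so it cannot hold.

Also $\nabla\Psi(u)\ne0$. Otherwise $bu_+^{p-1}=0$, with $b$ as in \eqref{barrier} and all $\mu_\gamma>0$. Since $u_+$ has mass outside $\bigcup_{\mathcal F}D_\gamma$, this would give first $b_\infty=0$ and then $\rho_\gamma(u)=0$.

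These statements hold uniformly. Indeed, $\Omega_R$ is bounded, so $\mathcal T$ is weakly compact, and $\nabla\Psi$ is continuous from the weak to the strong topology. Furthermore, $\nabla\mathcal E(u)$ is a positive multiple of $u$ plus a compact term. Thus $\|\nabla\Psi\|$ is bounded below on $\mathcal T$. If $\nabla\mathcal E(u_n)-\mu_n\nabla\Psi(u_n)\to0$ there, with $\mu_n\ge0$, then $\mu_n$ is bounded and a subsequence converges strongly, which has just been excluded. In the same way, $\|\nabla\mathcal E\|$ is bounded below on $\mathcal X\cap\{\Psi\le1/4\}$. So the angle between $\nabla\mathcal E$ and $\nabla\Psi$ is bounded away from zero on $\mathcal T$.

\emph{Step 3: deformation.} Choose a smooth $\zeta:\R\to[0,1]$, supported in $(1/16,1/4)$, with $\zeta(1/8)=1$. Consider the locally Lipschitz vector field
\begin{equation}\label{flow}
-\nabla\mathcal E+\zeta(\Psi)\frac{\|\nabla\mathcal E\|}{\|\nabla\Psi\|}\nabla\Psi .
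\end{equation}
By Step 2, its flow decreases $\mathcal E$ at a uniform rate on $\mathcal X\cap\{\Psi\le1/4\}$, and it strictly increases $\Psi$ on $\mathcal X\cap\{\Psi=1/8\}$. Every trajectory starting outside $\mathcal A=\mathcal X\cap\{\Psi\ge1/8\}$ therefore enters $\mathcal A$ transversally in finite time. Stopping at the entrance time gives a continuous retraction $P:\mathcal X\to\mathcal A$.

\emph{Step 4: the contradiction.} For $u\in\mathcal A$ there is $\gamma\in K$ with $\rho_\gamma(u)<\delta$. The vector $((m_j(u)-\delta)_+)_j$ is then nonzero and supported in $\gamma$. Normalizing it defines a continuous map $\pi:\mathcal A\to|K|$. The map $\pi\circ P\circ h:\Delta_\alpha\to|K|$ sends each proper face into itself. Its restriction to $\partial\Delta_\alpha$ is therefore homotopic to the inclusion. This contradicts \eqref{cycle}.
\end{proof}

\begin{proposition}[Multiplicity]\label{prop:mult}
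Suppose that $\Omega$ is nonresonant and $s_1=\dots=s_N$. Let $\alpha_1,\dots,\alpha_n$ be distinct minimal attracting sets of cardinality $k$ containing $1$. If all solutions with action less than $ks_1$ are nondegenerate, then at least $n$ of them have Morse index $k$.
\end{proposition}

\begin{proof}
Carry out the construction above for $\alpha_1,\dots,\alpha_n$ simultaneously. The cycles $\partial\Delta_{\alpha_i}$ are independent in $\widetilde H_{k-2}(|K|)$, because each contains a maximal face $\alpha_i\setminus\{1\}$ that the others do not. The maps $h$ and $\pi$ then give $\dim H_{k-1}(\mathcal X,\mathcal A)\ge n$.

By Lemma~\ref{lem:runaway}, as $R\to\infty$, every sequence of critical points in $\mathcal X\cap\{\Psi\le1/4\}$ subconverges to a multiple of a solution. The Hessian of $S$ is the identity minus a compact operator, and $\bigcup H_R$ is dense in $H$. So near a nondegenerate solution, and for large $R$, $S|_{H_R}$ has at most one critical point, which is nondegenerate and has the same index. By Lemma~\ref{lem:barrier}, no critical point lies in $\mathcal T$. Thus \eqref{flow} is gradient-like and leaves $\mathcal A$ invariant, and the Morse inequalities \cite{Ch} apply to $(\mathcal X,\mathcal A)$. They give at least $n$ critical points of index $k-1$ on $M_R$, that is, of index $k$ for $S$.
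\end{proof}

\begin{remark}[A cylinder with an obstacle]
Let $\Omega$ be a Dirichlet network obtained by removing a bounded obstacle from a straight cylinder. The maximum principle gives $g_j<f_j$, so $\Gamma_{11},\Gamma_{22}<0$. Theorem~\ref{thm:main} then provides a solution whenever $\Gamma_{12}^2>\Gamma_{11}\Gamma_{22}$, that is, whenever transmission exceeds reflection.
\end{remark}

\subsection{Networks with equal ends}\label{sec:equal}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
In case (a), choose a minimal attracting set, number the ends so that it contains $1$, and apply Theorem~\ref{thm:main}.

In case (b), suppose that there is no solution with action less than $Ns$. We take $r=0$ in the definition of $m_j$. We use the standard splitting of Palais--Smale sequences \cite{BCe,Lions}. Up to a subsequence and an error tending to zero in $H$, such a sequence for $S$ is the sum of a nonnegative solution on $\Omega$ and finitely many positive solutions on the cylinders. The latter move to infinity and away from each other, and the actions add up. Under our assumptions, this gives:

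\smallskip
$(*)$ \emph{A Palais--Smale sequence for $\mathcal E$ at a level below $Ns$ has level $ls$ for an integer $l\ge1$, and each $m_j$ accumulates only at multiples of $1/l$.}
\smallskip

As the components of $\xi$ tend to infinity, we have, uniformly in $t$,
\[
m_j(\sigma_\xi(t))=t_j,\qquad \mathcal E(\sigma_\xi(t))\to s\,n(t),\qquad\text{where } n(t)=\Bigl(\sum_jt_j^{2/p}\Bigr)^{p/(p-2)}.
\]
On a simplex with $l$ vertices, $n(t)\le l$, with equality only at the center. Call a nonempty set $\gamma$ \emph{fillable} if, for all large $\xi$, the cycle $\sigma_\xi(\partial\Delta_\gamma)$ bounds in $\{\mathcal E<|\gamma|s\}$, in reduced homology mod $2$. For large $\xi$ these cycles are homotopic to each other in that sublevel set. Hence $\{1,\dots,N\}$ is fillable, by Lemma~\ref{lem:simplex}. A singleton is fillable only if $\inf\mathcal E<s$, which contradicts $(*)$ by Ekeland's principle. It therefore suffices to prove the following claim: if $\gamma$ is fillable, $|\gamma|=l+1\ge2$ and $i\in\gamma$, then $\gamma\setminus\{i\}$ is fillable.

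Let $\theta=1/(2l)$, and let $Z$ be the closure of $\{t\in\partial\Delta_\gamma:0<t_i\le3\theta/2\}$. On $Z$ we have $n<l$. By this and $(*)$, there is $\eta\in(0,\theta/2)$ such that $\mathcal E\le ls-2\eta$ on $\sigma_\xi(Z)$ for large $\xi$, and
\[
\|\nabla\mathcal E\|\ge\eta\qquad\text{on }\{|\mathcal E-ls|\le\eta,\ |m_i-\theta|\le\eta\}.
\]
Cut off the negative gradient flow so that it is supported in this set, and run it for a time so short that $m_i$ changes by at most $\eta/2$. For some $\eps>0$, the resulting image of $\{\mathcal E\le ls+\eps\}$ meets $\{m_i=\theta\}$ only where $\mathcal E\le ls-\eps$. This deformation fixes $\sigma_\xi(\partial\Delta_\gamma)$.

Take $\xi$ so large that the cycle $a=\sigma_\xi(\partial\Delta_\gamma)$ lies in $\{\mathcal E\le ls+\eps\}$, and let $z$ be a chain in $\{\mathcal E<(l+1)s\}$ with $\partial z=a$. By $(*)$, we can deform $z$ into $\{\mathcal E\le ls+\eps\}$ while keeping $a$ fixed. After the deformation above, $\mathcal E\le ls-\eps$ on the part of $z$ where $m_i=\theta$.

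Subdivide finely, and write $z=z'+z''$ and $a=a'+a''$, where the primed chains consist of the simplices meeting $\{m_i\le\theta\}$. The chain
\[
y=\partial z'+a'=\partial z''+a''
\]
is supported close to $\{m_i=\theta\}$, hence in $\{\mathcal E<ls\}$. Also $a'=\sigma_\xi(\Delta_{\gamma\setminus\{i\}})+a_1$, with $a_1$ supported in $\sigma_\xi(Z)$. Since $\partial y=\partial a'$, the chain $y+a_1$ lies in $\{\mathcal E<ls\}$ and has boundary $\sigma_\xi(\partial\Delta_{\gamma\setminus\{i\}})$. This proves the claim, and with it case (b).

It remains to check the two geometric conditions. Here $\kappa_j=\kappa=\sqrt\omega$. Let $v=1$ on $\Omega_0$ and $v=e^{\kappa x}$ on the ends. Then $q(v)=\omega|\Omega_0|-\kappa\sum|Y_j|$, and $v$ is not a solution. If $q(v)\le0$, Lemma~\ref{lem:Gamma}(iii) gives $\langle\Gamma A,A\rangle>0$.

For rays issuing from the origin with unit directions $\theta_j$, take $v(z)=\exp(\kappa\max_j\theta_j\cdot z)$. On the part of $\Omega_X$ where $\theta_j\cdot z$ is maximal,
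\[
|\nabla v|^2+\omega v^2=\operatorname{div}(\kappa v^2\theta_j).
\]
The flux through $\{x=X\}$ cancels the subtracted term in \eqref{q}. The flux through $\partial\Omega$ is nonpositive, because the $j$-th ray is the nearest one, and it is negative if $N=1$. On the interface with the $i$-th part, the outer normal is a positive multiple of $\theta_i-\theta_j$, so the flux is negative. Hence $q(v)<0$.
\end{proof}

\section{Properties of solutions on thin networks}\label{sec:prop}

From now on the boundary condition is Neumann, and $a_e(x)$ denotes the average of a function over the cross-section of the tube $e$. A \emph{cell} is a piece of tube of length $L$, or a junction together with the adjacent such pieces. After dilation by $1/L$, the cells have finitely many shapes, and the equation reads $-\Delta u=L^2(V-\omega)u$. So Lemma~\ref{lem:local} holds on the dilated cells, uniformly for small $L$.

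\begin{lemma}[Uniform $L^\infty$ bound]\label{lem:bound}
Solutions $u_L$ of \eqref{nls} on $\Omega(L)$ are uniformly bounded as $L\to0$ if $S(u_L)=O(L^{d-1})$, if $d=2$, or if $p<2(d-1)/(d-2)$.
\end{lemma}

\begin{proof}
In the first case, the averages $a_e$ are bounded in $H^1$, hence in $L^\infty$, and the dilated Dirichlet integral is $O(L)$. By the Poincar\'e inequality, the dilated functions are bounded in $H^1$ of every cell. Lemma~\ref{lem:local}(i) gives the result.

In the other cases, Jensen's inequality gives $-a_e''+\omega a_e\ge a_e^{p-1}$. Let $I$ be a subinterval of an edge, of fixed length $\ell$. By Sturm comparison, $a_e^{p-2}\le\omega+9\pi^2/\ell^2$ at some point of the middle third of $I$. As $a_e$ is a positive supersolution of $-a''+\omega a=0$, its value at that point is at least $c\max_Ia_e$. Thus $a_e\le C$.

The weak Harnack inequality \cite[Theorem~8.18]{GT} extends to a Lipschitz Neumann boundary by flattening and even reflection. It bounds the dilated functions in $L^t$ of every cell, for each $t<d/(d-2)$. By the assumption on $p$, the potential $u_L^{p-2}$ is then bounded in $L^q$ for some $q>d/2$, and Lemma~\ref{lem:local}(i) applies again.
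\end{proof}

The next fact is known for ground states on strips \cite{BW}.

\begin{lemma}[Thin cylinders]\label{lem:cyl}
Given $C$, for small $L$ every solution on $\R\times LY_j$ with action at most $CL^{d-1}$ is a translate of $\phi_\omega(x)$. In particular $s_j=L^{d-1}w_js_\omega$, where $s_\omega$ is the action of $\phi_\omega$ on $\R$.
\end{lemma}

\begin{proof}
Let $a$ be the average of the solution $u$, and test the equation with $u-a$. Lemma~\ref{lem:bound} and the Poincar\'e inequality give $\int|\nabla(u-a)|^2\le C\int(u-a)^2\le CL^2\int|\nabla(u-a)|^2$. Hence $u=a$ for small $L$.
\end{proof}

\begin{lemma}[Normalized limits on the graph]\label{lem:graphlimit}
Let $u_L$ be uniformly bounded solutions on $\Omega(L)$, and let $t_L=\sup_{\Omega(L)_1}u_L$. Along a subsequence, $t_L\to t$, and there is a positive Kirchhoff solution $v$ of $-v''+\omega v=t^{p-2}v^{p-1}$ such that
\[
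L^{1-d}\|u_L/t_L-\mathcal C_Lv\|^2_{H^1(\Omega(L)_X)}\to0\qquad\text{for every }X .
\]
The same holds, with $\R$ in place of $\G$, for translates along an end by $z_L\to\infty$, with $t_L=a_e(z_L)$. It also holds for positive solutions of the linear equation, with a linear limit equation.
\end{lemma}

\begin{proof}
On an end, $a_e>0$ and $|a_e''|\le Ca_e$. The Riccati equation for $a_e'/a_e$ then gives $|a_e'|\le Ca_e$ for $x\ge1$. By Lemma~\ref{lem:local}(ii) on cells, $v_L=u_L/t_L$ is bounded on each $\Omega(L)_X$. The Caccioppoli inequality bounds $L^{1-d}\int|\nabla v_L|^2$ there.

We now argue as in the linear theory \cite{EP}. The averages of $v_L$ subconverge, weakly in $H^1_{\rm loc}$ and locally uniformly, to some $v\ge0$. By the Poincar\'e inequality, $v_L$ differs from its averages by $O(L)$ in the normalized $L^2$ norm. By the trace and Poincar\'e inequalities on $J_{\mathrm v}$, the averages at the ports of a junction differ by $O(L^{1/2})$. So $v$ is continuous. Testing with $\mathcal C_L\varphi$, for compactly supported $\varphi\in H^1(\G)$, gives the equation and the Kirchhoff condition. Testing with a cutoff times $v_L$ gives convergence of the local energies, and hence strong convergence.

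By Lemma~\ref{lem:local}(ii), $t_L$ is comparable to some average of $u_L$ in $\Omega(L)_2$, so $v\ne0$. Uniqueness for the differential equation and the Kirchhoff condition then give $v>0$. The other two statements are proved in the same way.
\end{proof}

\section{The Shrinking Limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:shrink}]
(i) Apply Lemma~\ref{lem:graphlimit} to the functions $g_i$ of $\Omega(L)$. Any limit is a positive solution on $\G$ with $A_j=0$ for $j\ne i$, so it is a multiple of the function $g_i$ of the graph. The ratios $B_j/A_i$ converge, and therefore
\begin{equation}\label{Gammaconv}
\Gamma_{\Omega(L)}\to\Gamma_\G .
\end{equation}
For small $L$, the network $\Omega(L)$ is thus nonresonant and has the same repelling sets as $\G$. By Lemma~\ref{lem:cyl}, an end of least weight has the lowest level. Theorem~\ref{thm:main} gives a solution with action less than $\sum s_j=O(L^{d-1})$.

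(ii) By Lemma~\ref{lem:bound}, we can take $t$ and $v$ as in Lemma~\ref{lem:graphlimit}. By Lemma~\ref{lem:Ham}(ii), $\Ham_j(u_L)=0$ on every end. Hence the Hamiltonian of $v$ vanishes on every half-line.

Suppose that on some end $\sup_yu_L(x_L,y)^{p-2}>\omega/2$, with $x_L\to\infty$. Then $a_e(x_L)\ge c$, and so $a_e(x)\ge ce^{-C|x-x_L|}$ for $x\ge1$. Step 1 of Lemma~\ref{lem:runaway} now applies, with Lemma~\ref{lem:graphlimit} supplying the normalized limits. It shows that $v$ does not tend to zero on that half-line.

If $t>0$, then $tv$ is a piece of a soliton there, since its Hamiltonian vanishes, and so it does tend to zero. If $t=0$, then $v$ solves the linear equation, with $A\ne0$ and $A_jB_j=0$ for all $j$. By \eqref{PF}, the support of $A$ is resonant for $\G$. Both cases are impossible.

Consequently $u_L^{p-2}\le\omega/2$ beyond a fixed $X$, along a subsequence. By \eqref{tail}, the local convergence to $\Phi=tv$ is global. Finally, testing the equation with $u_L$ gives $\sup u_L^{p-2}\ge\omega$. Since $u_L\le Ct_L$ on $\Omega(L)_X$, it follows that $t>0$.
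\end{proof}

\begin{remark}[Resonant widths]\label{rem:discrete}
The reflection matrix of $L\Omega$ at frequency $\omega$ equals that of $\Omega$ at frequency $L^2\omega$. It is real analytic in $L>0$, by analyticity of the resolvent, and so are the simple eigenvalues $\lambda(\alpha)$. If no sum $\pm w_1\pm\dots\pm w_N$ vanishes, then \eqref{starGamma} and \eqref{Gammaconv} show that each $\lambda(\alpha)$ has a nonzero limit as $L\to0$. So every bounded interval contains only finitely many resonant widths.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
(i) For small $L$ we have $\sqrt\omega\,L^d|\Omega_0|\le L^{d-1}\sum w_j$. By Lemma~\ref{lem:cyl}, Theorem~\ref{thm:equal}(b) applies.

In (ii) and (iii), the star graph is nonresonant by \eqref{starGamma}. A positive solution on it consists of pieces of solitons with a common value at the vertex, so their slopes there have a common modulus. The Kirchhoff condition forces this modulus to vanish. Hence the half-soliton state is the only positive solution in $H^1(\G)$.

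(ii) By \eqref{starGamma}, the first half-line is pivotal exactly when some $\beta\subset\{2,\dots,N\}$ satisfies $\sum_\beta w_j<W/2<\sum_\beta w_j+w_1$. This is the condition $w_*<w_1$, and Theorem~\ref{thm:shrink} applies.

(iii) Choose a cross-section $Y'$ of measure $w'\in(w_1,w_*)$. We build $\Omega$ from two fixed junctions $J$ and $J'$, joined by a tube $(0,T)\times Y'$. The ends $2,\dots,N$ are attached to $J$, and the end $1$ is attached to $J'$. We show that any sufficiently large $T$ works.

Fix $T$, and suppose that solutions $u_L$ on $L\Omega$ exist along a sequence $L\to0$, with action $O(L^{d-1})$ or with $d=2$. Put $U(z)=u_L(Lz)$, $f(u)=u^{p-1}-\omega u$ and $F(u)=\int_0^uf$. Then $-\Delta U=L^2f(U)$ in $\Omega$. By Lemma~\ref{lem:bound} and Theorem~\ref{thm:shrink}(ii), $U$ is bounded, $\|\nabla U\|_{L^2}\to0$, and $U\to m=\phi_\omega(0)$ in $L^2_{\rm loc}$. Note that $f(m)>0$, since $m^{p-2}=p\omega/2$.

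Let $a_e$ be the averages of $U$. Denote by $b_j$ their slopes at the ports of the ends, and by $y_0,y_1$ the slopes in the middle tube at $J$ and $J'$, both oriented from $J$ to $J'$. Let $\Lambda=|y_0|+|y_1|+\sum|b_j|$. In what follows, the constants in $O(\cdot)$ do not depend on $T$, provided $L$ is small in terms of $T$.

\emph{Step 1: transverse estimate.} Let $\Theta$ be a continuous function, constant on each junction, which equals $a_e$ plus a constant on each tube. It exists because the tubes form a tree. Set $\psi=U-\Theta$, so that $\psi=U-a_e+c_e$ on the tube $e$ for a constant $c_e$. Let $c_J,c_{J'}$ be the averages of $\psi$ on the junctions. By \eqref{tail}, $U$ decays exponentially, so we may test the equation with $\psi$. This gives
\[
\|\nabla\psi\|_{L^2}^2=\int\nabla U\cdot\nabla\psi=L^2\int f(U)\psi .
\]
On each tube or junction, split $\psi$ into its constant $c_e$, $c_J$ or $c_{J'}$ and a remainder of zero average. The remainders contribute $o(\|\nabla\psi\|_{L^2}^2)$, by the Poincar\'e inequality and because $f$ is locally Lipschitz. By the equation, the constants contribute a sum over the ports. Each term is the flux through the port times the difference of the two adjacent constants. That difference is $O(\|\nabla\psi\|_{L^2})$, by the trace inequality on the junction. Hence
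\begin{equation}\label{psi}
\|\nabla\psi\|_{L^2}=O(\Lambda).
\end{equation}

\emph{Step 2: balance laws.} Along a tube, the derivative of $(a_e')^2+2L^2F(a_e)$ is $2L^2a_e'$ times the average of $f(a_e)-f(U)$. By \eqref{psi} and $\|a_e'\|_{L^2}\to0$, its total variation is $o(L^2\Lambda)$. On the ends, this quantity tends to zero at infinity. By \eqref{psi} again, the values of $L^2F(a_e)$ at the ports of one junction differ by $O(L^2\Lambda)$. Eliminating these values, we obtain
\[
b_j^2-b_2^2=O(L^2\Lambda)\quad(j\ge2),\qquad (y_0^2-b_2^2)+(b_1^2-y_1^2)=O(L^2\Lambda).
\]
Integrating the equation over $J$, over $J'$ and over the middle tube gives
\[
w'y_0+\sum_{j\ge2}w_jb_j=O(L^2),\qquad w_1b_1-w'y_1=O(L^2),\qquad y_0-y_1=L^2T\bigl(f(m)+o(1)\bigr).
\]
The last relation shows that $L^2=O(\Lambda/T)$.

\emph{Step 3: conclusion.} Suppose that such solutions exist for arbitrarily large $T$. Divide all slopes by $\Lambda$, and let $T\to\infty$ with $L$ small in terms of $T$. The limiting slopes are not all zero, and they satisfy
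\[
|b_j|=|b_2|\quad(j\ge2),\qquad w'|y_0|\ge w_*|b_2|,\qquad w_1b_1=w'y_1 .
\]
Therefore
\[
0=(y_0^2-b_2^2)+(b_1^2-y_1^2)\ge\Bigl(1-\frac{w'^2}{w_*^2}\Bigr)y_0^2+\Bigl(\frac{w'^2}{w_1^2}-1\Bigr)y_1^2 .
\]
Both coefficients are positive. So $y_0=y_1=0$, and then every $b_j$ vanishes. This contradiction proves the theorem.
\end{proof}

\begin{remark}
For $N=2k+1$ equal arms and small $L$, the minimal attracting sets of $L\Omega$ are those of cardinality $k+1$. By Proposition~\ref{prop:mult}, $L\Omega$ has either a degenerate solution or at least $\binom{2k}{k}$ solutions. The limiting star graph has only one.
\end{remark}

\end{document}
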